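\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Q}{\mathcal Q_0}
\newcommand{\na}{\nabla_{\!\alpha}}
\newcommand{\La}{\Delta_\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stability of steady shear flows of Prandtl type]
{A short proof of the stability of steady shear flows of Prandtl type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wu and Zhang on the stability
of the shear flow $(U(y/\sqrt\nu),0)$ for the steady Navier--Stokes equations
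under a spectral condition. The main estimate for the Orr--Sommerfeld equation
follows from two integrations by parts, performed directly under the non-slip
condition and for all wave numbers at once. We also show that the constants
cannot be independent of the period in the generality originally stated, and we
determine the periods for which they remain bounded as $\nu\to0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main result}
Let $\Omega_\theta=(\R/2\pi\theta\mathbb Z)\times\R_+$, and let
$U\in C^2([0,\infty))$ satisfy
\begin{equation}\label{ass}
\begin{gathered}
U(0)=0,\qquad U'(0)>0,\qquad U>0\ \text{ on }(0,\infty),\qquad U(+\infty)=1,\\
|U'|+|U''|\le C(1+Y)^{-3}.
\end{gathered}
\end{equation}
The flow $(U^\nu,0)$, where $U^\nu(y)=U(y/\sqrt\nu)$, solves the steady
Navier--Stokes equations with viscosity $\nu$ and force
$(-\nu\partial_y^2U^\nu,0)$. If a force $f$ is added, the perturbation $u$ of the
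velocity obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&U^\nu\partial_xu+u_2\,\partial_yU^\nu e_1-\nu\Delta u+\nabla p=f-u\cdot\nabla u
   \quad\text{in }\Omega_\theta,\\
&\nabla\cdot u=0,\qquad u|_{y=0}=0.
\end{aligned}\right.
\end{equation}
We expand $u=\sum_nu_n(y)e^{\ii nx/\theta}$ and put $\Q u=u-u_0$. Note that
$u_0=(u_{0,1},0)$. As in \cite{GM,CWZ}, the size of $u$ is measured by
\[
\|u\|_X=\|u_{0,1}\|_{L^\infty}+\nu^{\frac14}\|\partial_yu_{0,1}\|_{L^2}
+\sum_{n\ne0}\|u_n\|_{L^\infty}
+\nu^{-\frac14}\|\Q u\|_{L^2}+\nu^{\frac14}\|\nabla\Q u\|_{L^2}.
\]
Norms of Fourier coefficients are taken on $\R_+$, and the others on
$\Omega_\theta$.

For $\nu>0$, let $\Sigma(U,\nu)$ be the set of $\theta>0$ for which \eqref{NS},
with its right-hand side replaced by $0$, has no nonzero solution
$u=\Q u\in H^2\cap H^1_0$. This is the spectral condition of \cite{CWZ}. We extend
the definition to $\nu=0$ by means of the linearized Prandtl equation:
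$\theta\in\Sigma(U,0)$ if the problem
\begin{equation}\label{Pr}
U\phi'-U'\phi+\ii\e\phi'''=0,\qquad \phi(0)=\phi'(0)=0,\qquad \phi'\in H^1(\R_+)
\end{equation}
has only the zero solution for $\e=\theta,\theta/2,\theta/3,\dots$. Set
\[
\mathcal S=\big\{(\theta,\nu)\in(0,\infty)\times[0,\tfrac12]:\
\theta\in\Sigma(U,\nu)\big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{ass}. The set $\mathcal S$ is open in
$(0,\infty)\times[0,\frac12]$, and it contains
$\mathcal S_0=(0,\theta_0]\times[0,\frac12]$ for some $\theta_0=\theta_0(U)>0$.
For every compact $K\subset\mathcal S$ there are $\eta,c,C>0$, depending only on
$U$ and $K$, with the following property. If $(\theta,\nu)\in\mathcal S_0\cup K$,
$\nu>0$, $f=\Q f$ and $\|f\|_{L^2}\le\eta\nu^{\frac34}|\log\nu|^{-1}$, then
\eqref{NS} has exactly one solution with
$\|u\|_X\le c\nu^{\frac12}|\log\nu|^{-\frac12}$, and
\begin{equation}\label{est}
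\|u\|_X\le C\nu^{-\frac14}|\log\nu|^{\frac12}\|f\|_{L^2}.
\end{equation}
\end{theorem}

\begin{remark}\label{choices}
The choice $K=\emptyset$ gives the theorem of G\'erard-Varet and Maekawa
\cite{GM}. Taking a point for $K$ covers every $\theta\in\Sigma(U,\nu)$, which is
the hypothesis of \cite[Theorem 1.1]{CWZ}. If $I\subset\Sigma(U,0)$ is compact,
then by openness we may take $K=I\times[0,\nu_0]$ with $\nu_0$ small. The constants
are then independent of $\nu\le\nu_0$ and of $\theta\in(0,\theta_0]\cup I$, and the
spectral condition holds automatically. In particular, if
$(0,\Theta]\subset\Sigma(U,0)$, they are uniform for all $\theta\le\Theta$.
\end{remark}

Theorem \ref{main} departs from the wording of \cite[Theorem 1.1]{CWZ} in one
respect. There, $C$ is said to be independent of $\theta$ on the whole of
$\Sigma(U,\nu)$. We do not prove this, because it is false. For
$\theta\in\Sigma(U,\nu)$ and $0<\nu\le\frac12$, let $C(\theta,\nu)$ be the best
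constant for which \eqref{est} holds for all sufficiently small $f=\Q f$.

\begin{proposition}\label{sharp}
Assume \eqref{ass}.
\begin{enumerate}
\item Each $\theta$ lies in $\Sigma(U,\nu)$ for all but countably many $\nu$.
Each interval $(0,\Theta]$ has only finitely many points outside $\Sigma(U,0)$.
\item If $\theta\ge1$, then $C(\theta,\nu)\ge c(U)\,\theta\,|\log\nu|^{-\frac12}$.
\item If $\theta\notin\Sigma(U,0)$, then
$C(\theta,\nu)\ge c(U,\theta)\,\nu^{-\frac14}|\log\nu|^{-\frac12}$ for small $\nu$.
\item There is a smooth nondecreasing $U$ satisfying \eqref{ass} such that
$(0,1]\not\subset\Sigma(U,0)$.
\end{enumerate}
\end{proposition}

Thus uniform constants require bounded periods, and for a given $\theta$ the
constant stays bounded as $\nu\to0$ if and only if $\theta\in\Sigma(U,0)$. The
argument of \cite[\S4.2]{CWZ} is carried out for $\e\le1$, and its limiting step
requires that \eqref{Pr} have no nontrivial solution in that range. This is
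asserted there in a remark, but by (4) it is an additional hypothesis on $U$. It is
the case $\Theta=1$ of Remark \ref{choices}. Proposition \ref{sharp} is proved in
Appendix \ref{appB} and is not used in the proof of Theorem \ref{main}.

\subsection{Some known results}
For unsteady flows, Prandtl's expansion is valid for analytic data \cite{SC} and,
near monotone concave shear flows, in Gevrey classes \cite{GMM}. Viscous
instabilities \cite{GGN} are an obstacle to Sobolev stability. For steady flows,
Sobolev estimates were obtained by Guo and Nguyen \cite{GN} over a moving plate,
and under the non-slip condition by Guo and Iyer \cite{GI}, Gao and Zhang
\cite{GZ}, and Iyer and Masmoudi \cite{IM}. These works are not periodic in $x$.
A recent periodic result, near Poiseuille flow in a channel, is \cite{JST}.

The problem \eqref{NS} was solved for small periods in \cite{GM} by a
Rayleigh--Airy iteration. Chen, Wu and Zhang \cite{CWZ} replaced the iteration by
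estimates under an artificial boundary condition, and introduced a compactness
argument for larger periods. Both proofs recover the non-slip condition from slow
and fast modes, the latter built on the Airy function, and both treat several
ranges of wave numbers separately. We know of no proof that avoids these
constructions.

Several of our ingredients are borrowed. Division by $U$ is the classical way to
make the Rayleigh operator positive, and it underlies \cite{GN,GI,GZ}. The closest
argument to ours is that of Gao and Zhang \cite{GZ}, who test with the quotient of
the stream function by the background velocity on $(0,L)\times\R_+$. Our
quantities $R$ and $D$ below correspond to their norms. The multiplier
$\phi/(U+\e^{1/3})$ occurs in \cite[Lemma 2.2]{CWZ}, for the Airy equation with
artificial boundary conditions. Inequalities like \eqref{A1} appear in
\cite{GM,GI,GZ}. The use of compactness is from \cite{CWZ}, and the fixed point
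scheme is from \cite{GM}. What we add is that a quotient shifted by a \emph{small}
multiple of $\e^{1/3}$ controls the full non-slip problem.

\subsection{Sketch of the proof}
In the variable $Y=y/\sqrt\nu$, the stream function $\phi$ of the $n$-th mode
solves an Orr--Sommerfeld equation with parameters $\e=\theta/n$ and
$\alpha=n\sqrt\nu/\theta$. For small $\e$ we test it with
\[
q=\frac{\phi}{U+\sigma},\qquad \sigma=\kappa\e^{\frac13},\qquad \kappa\ll1 .
\]
This function satisfies both boundary conditions, so there are no boundary terms.
The real part of the resulting identity controls the convection, and the imaginary
part controls the dissipation. An interpolation inequality closes the estimate
with a gain of a factor $\kappa$. A second test function, the vorticity times a
weight vanishing at the wall, gives the $L^\infty$ bound. Nothing in this argument
depends on the size of $\alpha$. For bounded $\theta$, only finitely many modes
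remain, and the Fredholm alternative applies to them. A contraction argument then
gives the theorem.

\section{Orr--Sommerfeld equation with non-slip boundary condition}

Let $\e>0$ and $\alpha\ge0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
for the norm and inner product of $L^2(\R_+)$, and set
$\na\phi=(\phi',\alpha\phi)$ and $\La=\partial_Y^2-\alpha^2$. Define
\[
H_\alpha=\{\phi:\ \phi(0)=\phi'(0)=0,\ \na\phi\in H^1(\R_+)\},\qquad
\|\phi\|_\alpha^2=\|\na\phi\|^2+\|\La\phi\|^2 .
\]
For $\phi\in H_\alpha$, integration by parts gives
\begin{equation}\label{hess}
\|\La\phi\|^2=\|(\na\phi)'\|^2+\alpha^2\|\na\phi\|^2 .
\end{equation}
The space $C_c^\infty(\R_+)$ is dense in $H_\alpha$; for $\alpha=0$, cut off and
use Hardy's inequality. Given $h=(h_1,h_2)\in L^2$, we seek $\phi\in H_\alpha$
such that
\begin{equation}\label{OS}
B(\phi,\psi):=\langle U\na\phi-U'\phi\,e_1,\na\psi\rangle
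-\ii\e\langle\La\phi,\La\psi\rangle=\langle h,\na\psi\rangle
\quad\text{for all }\psi\in H_\alpha .
\end{equation}
With $\omega=\La\phi$, this is equivalent to
\begin{equation}\label{vort}
U\omega+\ii\e\La\omega=U''\phi+h_1'-\alpha h_2 .
\end{equation}
Since $\omega\in L^2$ and $\omega''\in H^{-1}$, every solution has
$\omega\in H^1(\R_+)$.

\subsection{Estimates for small $\e$}

\begin{proposition}\label{small}
There are $\e_0,C>0$, depending only on $U$, such that for $0<\e\le\e_0$ and all
$\alpha\ge0$, every solution of \eqref{OS} satisfies
\begin{equation}\label{key}
\e^{\frac12}\big(\|\na\phi\|+\|\na\phi\|_{L^\infty}\big)
+\e^{\frac23}\|\La\phi\|\le C\|h\| .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=\e^{1/3}\le\kappa\le1$, where $\kappa$ will be fixed at the end of
Step 1. Until then, constants do not depend on $\kappa$. Put
\[
\sigma=\kappa\delta,\qquad V=U+\sigma,\qquad q=\phi/V\in H_\alpha,
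\]
\[
N=\|\na q\|,\qquad R=\|V\na q\|,\qquad D=\|\sqrt V\La q\| .
\]
We have $\sigma\le V\le C$ and $\|\sqrt V\na q\|^2\le NR$. With $W=|U'|+|U''|$,
Lemma \ref{basic} and \eqref{ass} give
\begin{equation}\label{hardy}
\|Wq/V\|\le CN,\qquad \|Wq\|+\|Wq\|_{L^\infty}\le C(NR)^{\frac12}.
\end{equation}

\smallskip\noindent\textbf{Step 1. Testing with $q$.}
Since $\phi=Vq$ and $V'=U'$,
\[
U\na\phi-U'\phi\,e_1=UV\na q-\sigma U'q\,e_1,\qquad \omega=V\La q+2U'q'+U''q .
\]
Hence \eqref{OS} with $\psi=q$ reads
\begin{equation}\label{id}
R^2-\sigma\|\sqrt V\na q\|^2-\sigma\langle U'q,q'\rangle-\ii\e(D^2+J)
=\langle h,\na q\rangle,
\end{equation}
where $J=\langle 2U'q'+U''q,\La q\rangle$. By \eqref{hardy}, the two terms
containing $\sigma$ are bounded by $C\sigma NR$, and $|J|\le C\sigma^{-1/2}ND$.
The real part of $J$ is smaller, since
\[
2\re\langle U'q',\La q\rangle=-\int U''\big(|q'|^2-\alpha^2|q|^2\big)
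\]
and therefore $|\re J|\le CN^2+CND$. The real and imaginary parts of \eqref{id}
now yield
\begin{align}
R^2&\le C\big(\sigma NR+\e\sigma^{-\frac12}ND+\|h\|N\big),\label{Re}\\
\e D^2&\le C\big(\sigma NR+\e N^2+\|h\|N\big).\label{Im}
\end{align}
Next, integration by parts gives
\[
\|\sqrt V(\na q)'\|^2+\alpha^2\|\sqrt V\na q\|^2
=D^2+\alpha^2\int U''|q|^2\le D^2+CN^2 .
\]
Applying \eqref{A1} to $g=\na q$, we get $N^2\le C(NR)^{1/2}(D+N)$, and so
\begin{equation}\label{int}
N^3\le CR\,(D^2+N^2).
\end{equation}

Let $M=\max(N,\kappa^{-1}\delta^{-2}\|h\|)$, which we may assume positive, and
write $R=\delta Mr$ and $D=\delta^{-1/2}Md$. Dividing \eqref{Re} and \eqref{Im} by
$\delta^2M^2$, we find
\[
r^2\le C\big(\kappa r+\kappa^{-\frac12}d+\kappa\big),\qquad
d^2\le C\kappa(1+r).
\]
Substituting the second inequality into the first gives $r^2\le C(1+r)$. Thus
$r\le C$ and $d^2\le C\kappa$, and \eqref{int} becomes
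\[
N^3\le Cr(d^2+\delta)M^3\le C_*\kappa M^3 .
\]
Fix $\kappa$ so that $C_*\kappa<1$, and set $\e_0=\kappa^3$. Then $N<M$, which
forces $M=\kappa^{-1}\delta^{-2}\|h\|$. Consequently
\begin{equation}\label{NRD}
\delta^2N+\delta R+\delta^{\frac52}D\le C\|h\| .
\end{equation}
By \eqref{hardy} and the formula for $\omega$, this implies
\begin{equation}\label{cons}
\|Wq\|+\|Wq\|_{L^\infty}\le C\delta^{-\frac32}\|h\|,\qquad
\|\omega/\sqrt V\|\le D+C\sigma^{-\frac12}N\le C\delta^{-\frac52}\|h\| .
\end{equation}

\smallskip\noindent\textbf{Step 2. Testing with the vorticity.}
Let $\rho=U/V=1-\sigma/V$. Then $0\le\rho\le1$, $\rho(0)=0$, $\rho\phi=Uq$ and
$|\rho'|^2\le C/(\sigma V)$. Testing \eqref{vort} with $\rho^2\omega\in H^1_0$
gives
\[
\|\rho\sqrt U\omega\|^2-\ii\e\|\rho\na\omega\|^2
=2\ii\e\langle\rho\omega',\rho'\omega\rangle+\langle U''q,\rho U\omega\rangle
-\langle h,\na(\rho^2\omega)\rangle .
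\]
We take the modulus and use Young's inequality, followed by \eqref{cons}:
\[
\|\rho\sqrt U\omega\|^2
\le C\big(\e\|\rho'\omega\|^2+\|U''q\|^2+\e^{-1}\|h\|^2\big)
\le C\delta^{-3}\|h\|^2 .
\]
Since $1\le\rho^3+3(1-\rho)\le\sigma^{-1}\rho^2U+3\sigma/V$, it follows that
\begin{equation}\label{om}
\|\omega\|^2\le\sigma^{-1}\|\rho\sqrt U\omega\|^2+3\sigma\|\omega/\sqrt V\|^2
\le C\delta^{-4}\|h\|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3. The velocity.}
Write $\na\phi=G+U'q\,e_1$ with $G=V\na q$. The second term is estimated in
\eqref{cons}. For the first, $\|G\|=R\le C\delta^{-1}\|h\|$, while \eqref{hess}
and \eqref{om} give
\[
\|G'\|\le\|\omega\|+\|(U'q)'\|\le\|\omega\|+CN\le C\delta^{-2}\|h\| .
\]
Hence $\|G\|_{L^\infty}^2\le2\|G\|\|G'\|\le C\delta^{-3}\|h\|^2$, and \eqref{key}
follows.
\end{proof}

\subsection{Estimates when $\e$ is not small}
Call $(\e,\alpha)$ \emph{regular} if \eqref{OS} with $h=0$ has only the zero
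solution. By Proposition \ref{small}, this is the case whenever $\e\le\e_0$.

\begin{proposition}\label{large}
The regular pairs form an open subset of $(0,\infty)\times[0,\infty)$. For a
regular pair, \eqref{OS} has a unique solution for every $h\in L^2$, and
\eqref{key} holds with a constant that is uniform on compact sets of regular pairs.
\end{proposition}

\begin{proof}
We have
$B(\phi,\phi)+\langle U'\phi,\phi'\rangle=\|\sqrt U\na\phi\|^2-\ii\e\|\La\phi\|^2$.
By \eqref{hess} and \eqref{A1} with $\sigma=0$,
\begin{equation}\label{gar}
\|\phi\|_\alpha^2\le C(1+\e^{-1})\,
\big|B(\phi,\phi)+\langle U'\phi,\phi'\rangle\big| .
\end{equation}
If $\phi_j(0)=\phi(0)=0$ and $\phi_j'\rightharpoonup\phi'$ in $L^2$, then
$\phi_j\to\phi$ pointwise and $|U'\phi_j|\le C(1+Y)^{-5/2}$, so that
$U'\phi_j\to U'\phi$ in $L^2$. Thus $B$ is a compact perturbation of a coercive
form. It defines a Fredholm operator of index zero, which is invertible at regular
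pairs.

It remains to show that $\|\phi\|_\alpha\le C\|h\|$ for all solutions, uniformly
near a regular pair $(\e,\alpha)$. Otherwise there are
$(\e_j,\alpha_j)\to(\e,\alpha)$ and solutions $\phi_j$ with
$\|\phi_j\|_{\alpha_j}=1$ and $\|h_j\|\to0$. Along a subsequence
$\phi_j'\rightharpoonup\phi'$ in $H^1_0$, with $\phi(0)=0$, and
$\alpha\phi\in L^2$ by Fatou's lemma. So $\phi\in H_\alpha$. Passing to the limit
in \eqref{OS} with $\psi\in C_c^\infty(\R_+)$ shows that $\phi$ solves the
homogeneous problem, whence $\phi=0$. Now \eqref{gar} gives
$1\le C(\|h_j\|+\|U'\phi_j\|)\to0$, a contradiction.
\end{proof}

\section{Nonlinear stability}

\subsection{Estimates for non-zero modes}\label{modes}
Consider \eqref{NS} with a given real right-hand side $F=\Q F\in L^2$. By complex
conjugation it suffices to treat the modes $n\ge1$. Put $k=n/\theta$,
$\e=1/k$, $\alpha=k\sqrt\nu$ and
\[
u_n(y)=\big(\phi'(Y),-\ii\alpha\phi(Y)\big),\qquad p_n(y)=P(Y),\qquad
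h(Y)=\e\big(-\ii F_{n,1}(y),F_{n,2}(y)\big).
\]
The momentum equations become
\begin{equation}\label{T}
T\phi+(P,P'/\alpha)=h,\qquad T\phi:=U\na\phi-U'\phi\,e_1+\ii\e\na\La\phi .
\end{equation}
Eliminating $P$ gives \eqref{vort}. Conversely, a solution of \eqref{OS} lies in
$H^3$, and it solves \eqref{T} with $P$ defined by the first component. When
$\alpha=0$ and $h=0$, \eqref{vort} says that $T\phi\in L^2$ is constant, hence
zero, and this is \eqref{Pr}. So for every $\nu\ge0$,
\begin{equation}\label{equiv}
\theta\in\Sigma(U,\nu)\iff
(\theta/n,\,n\sqrt\nu/\theta)\text{ is regular for all }n\ge1 .
\end{equation}
Only the indices $n<\theta/\e_0$ matter here. Therefore $\mathcal S$ is open by
Proposition \ref{large}, and it contains $\mathcal S_0$ with $\theta_0=\e_0$.

From now on, $(\theta,\nu)\in\mathcal S_0\cup K$ with $\nu>0$, and constants depend
only on $U$ and $K$. In particular $\theta\le C$. To keep track of small periods,
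we use the norm
\[
\|u\|_Z=\|u\|_X+\nu^{-\frac14}\theta^{-\frac12}\|\Q u\|_{L^2}.
\]

\begin{proposition}\label{lin}
The linear problem has a unique solution $u=\Q u=:SF$ in $H^1_0$, and
\[
\|SF\|_Z\le C\nu^{-\frac14}|\log\nu|^{\frac12}\|F\|_{L^2}.
\]
\end{proposition}

\begin{proof}
The pairs in \eqref{equiv} with $(\theta,\nu)\in K$ and $\theta/n\ge\e_0$ form a
compact set of regular pairs. By Propositions \ref{small} and \ref{large}, every
mode is uniquely solvable and satisfies \eqref{key} with the same constant. Since
$\|h\|=k^{-1}\nu^{-1/4}\|F_n\|$, this means, in view of \eqref{hess}, that
\[
k^{\frac12}\|u_n\|+\nu^{\frac14}k^{\frac12}\|u_n\|_{L^\infty}
+\nu^{\frac12}k^{\frac13}\big(\|\partial_yu_n\|+k\|u_n\|\big)\le C\|F_n\| .
\]
As $k\ge1/\theta$, Parseval's identity gives the required bounds on
$\|u\|_{L^2}$ and $\|\nabla u\|_{L^2}$. Using also
$\|u_n\|_{L^\infty}^2\le2\|u_n\|\|\partial_yu_n\|$, we obtain
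\[
\|u_n\|_{L^\infty}^2\le C\nu^{-\frac12}m(k)\|F_n\|^2,\qquad
m(k)=\min\big(k^{-1},\nu^{-\frac12}k^{-\frac53}\big).
\]
The function $m$ is decreasing, and its two expressions agree at $k=\nu^{-3/4}$.
Hence
\[
\sum_{n\ge1}m(n/\theta)\le\theta+\theta\int_{1/\theta}^\infty m(k)\,dk
\le C\theta|\log\nu| .
\]
The bound on $\sum_{n\neq0}\|u_n\|_{L^\infty}$ follows from the Cauchy--Schwarz
inequality and $2\pi\theta\sum_n\|F_n\|^2=\|F\|_{L^2}^2$.
\end{proof}

\subsection{Estimate for the zero mode}
The $x$-average of the second equation of motion in \eqref{NS} only determines
$p_0=-(u_2^2)_0$. The average of the first, together with
$\partial_yu_{0,1}\in L^2$, gives $\nu\partial_yu_{0,1}=(u_2u_1)_0$. Thus
$u_0=S_0(u,u)$, where
\[
S_0(v,w)=\Big(\nu^{-1}\int_0^y(v_2w_1)_0\,dy',\,0\Big).
\]
Let $v,w$ be divergence-free and vanish at $y=0$. Then
$(v_2w_1)_0=\sum_{n\ne0}v_{n,2}w_{-n,1}$, so that
\begin{align*}
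\|(v_2w_1)_0\|_{L^1}&\le\theta^{-1}\|\Q v\|_{L^2}\|\Q w\|_{L^2}
   \le\nu^{\frac12}\|v\|_Z\|w\|_Z,\\
\|(v_2w_1)_0\|_{L^2}&\le\sum_{n\ne0}\|v_n\|_{L^\infty}\sup_{n\ne0}\|w_n\|
   \le\nu^{\frac14}\|v\|_Z\|w\|_Z .
\end{align*}
Therefore
\begin{equation}\label{zero}
\|S_0(v,w)\|_Z\le2\nu^{-\frac12}\|v\|_Z\|w\|_Z .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
The assertions about $\mathcal S$ were proved in \S\ref{modes}. Since
$\|v\|_{L^\infty}\le\|v\|_X$, we have
\begin{equation}\label{bil}
\|v\cdot\nabla w\|_{L^2}
\le\|v\|_{L^\infty}\big(\|\nabla\Q w\|_{L^2}
+\sqrt{2\pi\theta}\,\|\partial_yw_{0,1}\|\big)
\le C\nu^{-\frac14}\|v\|_X\|w\|_X .
\end{equation}
In the Banach space of real divergence-free fields that vanish at $y=0$ and have
finite norm $\|\cdot\|_Z$, the system \eqref{NS} is equivalent to
\[
u=Sf+\mathcal B(u,u),\qquad \mathcal B(v,w)=S_0(v,w)-S\Q(v\cdot\nabla w).
\]
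Put $\Lambda=\nu^{-1/2}|\log\nu|^{1/2}$. Proposition \ref{lin}, \eqref{zero} and
\eqref{bil} give
\[
\|\mathcal B(v,w)\|_Z\le C_1\Lambda\|v\|_Z\|w\|_Z,\qquad
\|Sf\|_Z\le C\eta/\Lambda .
\]
For small $\eta$, the map $u\mapsto Sf+\mathcal B(u,u)$ is thus a contraction of
the ball $\|u\|_Z\le(4C_1\Lambda)^{-1}$. Its fixed point satisfies
$\|u\|_Z\le2\|Sf\|_Z$, which proves \eqref{est}.

Finally, let $v$ be any solution with $\|v\|_X\le c/\Lambda$. Then
$\Q v=S(f-\Q(v\cdot\nabla v))$, so $\|\Q v\|_Z\le C(\eta+c^2)/\Lambda$. If $c$ and
$\eta$ are small, $v$ lies in the above ball and equals $u$. Decreasing $\eta$ once
more ensures that $\|u\|_X\le c/\Lambda$. \qed

\appendix

\section{Some basic inequalities}

\begin{lemma}\label{basic}
Let $V=U+\sigma$ with $\sigma\ge0$. If $g\in H^1(\R_+)$, $q(0)=0$ and $q'\in L^2$,
then
\begin{gather}
\|g\|^2\le C\|\sqrt Vg\|\big(\|\sqrt Vg'\|+\|\sqrt Vg\|\big),\label{A1}\\
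\Big\|\frac q{(1+Y)V}\Big\|\le C\|q'\|,\qquad
|q(Y)|^2\le C(1+Y)\|q'\|\,\|Vq'\|,\label{A2}
\end{gather}
where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
By \eqref{ass}, $\zeta=\min(Y,1)\le CV$. Inequality \eqref{A1} follows from
\[
\int_0^1|g|^2=-2\re\langle\zeta g',g\rangle,\qquad
\int_1^\infty|g|^2\le C\|\sqrt Vg\|^2 .
\]
Since $Y\le C(1+Y)V$, the first bound in \eqref{A2} follows from Hardy's inequality
$\|q/Y\|\le2\|q'\|$. It implies the second, because
$|q(Y)|^2\le2\int_0^Y|q/V|\,|Vq'|$.
\end{proof}

\section{Dependence of the constants on the period}\label{appB}

We prove Proposition \ref{sharp}.

\smallskip\noindent\emph{Proof of (1).}
We use the analytic Fredholm theorem \cite[Appendix C]{DZ}: a holomorphic family of
Fredholm operators on a connected open subset of $\mathbb C$ that is invertible at
one point is invertible outside a closed discrete set. The Fredholm property is
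open, so this applies to polynomial families that are Fredholm on $(0,\infty)$.

For fixed $\e$, the form $B$ on $H^2_0$ is a polynomial in $\alpha>0$. It is
invertible for large $\alpha$, since \eqref{hess} gives
\[
|\im B(\phi,\phi)|\ge\big(\e-\alpha^{-3}\|U'\|_{L^\infty}\big)\|\La\phi\|^2 .
\]
So $(\e,\alpha)$ is regular for all but countably many $\alpha$. For $\alpha=0$,
the form is affine in $\e$ and invertible for $\e\le\e_0$. So $(\e,0)$ is regular
for all but finitely many $\e\le\Theta$. Both claims now follow from \eqref{equiv}.

\smallskip\noindent\emph{Proof of (2) and (3).}
Fix $\theta\in\Sigma(U,\nu)$. If $u$ solves \eqref{NS} with $f=tF$ and satisfies
\eqref{est}, then $\Q u=tSF+O(t^2)$ by \eqref{bil}. Letting $t\to0$, we get
$\|SF\|_{L^2}\le C(\theta,\nu)|\log\nu|^{1/2}\|F\|_{L^2}$. Take for $F$ the force
in the modes $\pm n$ that corresponds to $h=T\phi$. This gives
\begin{equation}\label{nec}
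\e\|\na\phi\|\le C(\theta,\nu)|\log\nu|^{\frac12}\|T\phi\|
\qquad\text{for all }\phi\in H^3\cap H^2_0 .
\end{equation}

For (2), take $n=1$ and $\phi=\chi(\alpha Y)$, where
$0\ne\chi\in C_c^\infty(\R_+)$ is fixed. Here $\e=\theta$ and
$\e\alpha^2=\nu/\theta\le1$. Hardy's inequality gives
$\|T\phi\|\le C\|\na\phi\|$, and \eqref{nec} yields (2).

For (3), let $\phi_0\ne0$ solve \eqref{Pr} with $\e=\theta/n$. Then
$\phi_0''\in H^1$ is bounded, and
\[
(\phi_0+\ii\e\phi_0'')'=(1-U)\phi_0'+U'\phi_0\in L^1,
\]
so $\phi_0$ is bounded as well. For $\phi=e^{-\alpha Y}\phi_0$ and $\alpha\le1$,
\[
|T\phi|\le C\alpha e^{-\alpha Y}\big(|\phi_0|+|\phi_0'|+|\phi_0''|\big).
\]
Hence $\|T\phi\|\le C\alpha^{1/2}\le C\nu^{1/4}$, whereas
$\|\na\phi\|\to\|\phi_0'\|>0$ as $\nu\to0$. Now \eqref{nec} yields (3).

\smallskip\noindent\emph{Proof of (4).}
Let $\lambda=\ii/\e$, with $\re\sqrt\lambda>0$, and put $z=\phi''+\lambda U\phi$.
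The equation in \eqref{Pr}, normalized by $\phi''(0)=1$, becomes
\[
\phi''=z-\lambda U\phi,\qquad z'=2\lambda U\phi',\qquad (\phi,\phi',z)(0)=(0,0,1).
\]
If $U=1$ on $[1,\infty)$, then $\phi'\in H^1$ exactly when
\[
E:=z(1)-\lambda\phi(1)+\sqrt\lambda\,\phi'(1)=0 .
\]
By Gronwall's inequality, $E$ is defined and continuous for
$(\lambda,U)\in\ii\R_+\times L^1(0,1)$.

First take $U=b^{-2}$ on $(0,1)$ and $\sqrt\lambda=b\mu$, where $1\le b\le2$,
$\mu=(1+\ii)t$ and $t>0$. Then $\phi=\mu^{-2}(\cosh\mu Y-1)$ on $(0,1)$, and
\[
E(t,b)=(2-b^2)\cosh\mu+b\sinh\mu+b^2-1 .
\]
The function $E(\pi,\cdot)$ is real, with $E(\pi,1)=-e^\pi<0$ and
$E(\pi,2)=3+2e^{-\pi}>0$. It therefore vanishes at some $b_*\in(1,2)$. At
$(\pi,b_*)$,
\[
\partial_bE=2b_*(1+\cosh\pi)-\sinh\pi>0,\qquad
\partial_tE=-(1+\ii)\big((2-b_*^2)\sinh\pi+b_*\cosh\pi\big).
\]
The last factor is positive because $b_*^2-2\le b_*$. So $(\pi,b_*)$ is a
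nondegenerate zero of the map $E$ from $\R^2$ to $\mathbb C$.

Now choose smooth nondecreasing functions $\zeta_j,\xi_j$ such that
$\zeta_j(0)=0$, $\zeta_j'(0)>0$, $\zeta_j=1$ on $[1/j,\infty)$, $\xi_j=0$ on
$[0,1-1/j]$ and $\xi_j=1$ on $[1,\infty)$. The profiles
\[
U_{j,b}=b^{-2}\zeta_j+(1-b^{-2})\xi_j
\]
are nondecreasing and satisfy \eqref{ass}. They converge to $b^{-2}$ in $L^1(0,1)$,
uniformly in $b$. The corresponding maps $E_j(t,b)$ thus converge to $E$ uniformly
near $(\pi,b_*)$. By the stability of the Brouwer degree, $E_j$ has a zero $(t,b)$
near $(\pi,b_*)$ for large $j$. For $U=U_{j,b}$, the problem \eqref{Pr} has a
nontrivial solution with $\e=(2b^2t^2)^{-1}<1$, and so $\theta=\e$ does not belong
to $\Sigma(U,0)$. \qed

\end{document}
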